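# Quasi-invariance of Lebesgue measure under flows with singular drift: a proof by time reversal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo proved that Lebesgue measure is quasi-invariant under the stochastic flow of $dX_t=b(t,X_t)\,dt+dW_t$ when $b\in L^q_tL^p_x$ and $d/p+2/q<1$. We give a short proof: apply Girsanov's theorem once in each direction of time, then condition on the noise. The proof uses no PDE, no smoothing of the drift and no derivative of the flow. It identifies the Jacobian of the flow as the ratio of the two Girsanov densities.

## 1. Introduction

Let $W$ be a standard $d$-dimensional Brownian motion on $(\Omega,\mathcal F,\mathbb P)$, with augmented natural filtration $(\mathcal F_t)$. Let $b:[0,T]\times\mathbb R^d\to\mathbb R^d$ be Borel, with

$$
\|b\|:=\Big(\int_0^T\|b(s,\cdot)\|_{L^p}^q\,ds\Big)^{1/q}<\infty,\qquad p\ge2,\quad q>2,\quad \frac dp+\frac2q<1. \tag{1}
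$$

Krylov and Röckner [KR] showed that for each $x$ there is a unique continuous $(\mathcal F_t)$-adapted process $X(x)$ such that, almost surely,

$$
\int_0^T|b(s,X_s(x))|^2\,ds<\infty,\qquad X_t(x)=x+W_t+\int_0^tb(s,X_s(x))\,ds\quad(t\le T). \tag{2}
$$

Fedrizzi and Flandoli [FF1, FF2] showed that $X$ has a version that is continuous in $(t,x)$ and is a flow of homeomorphisms. The following theorem concerns this flow. We write $\mathcal L$ for Lebesgue measure and $f_\#\nu=\nu\circ f^{-1}$.

**Theorem 1** (Luo [L, Theorem 1.1]). *Assume (1). For every $t\in[0,T]$, almost surely, $(X_t)_\#\mathcal L$ is equivalent to $\mathcal L$.*

### Previous proofs

Luo's proof applies a Zvonkin transformation, built from maximal regularity for a parabolic system. It approximates the transformed equation by smooth ones, uses uniform moment bounds on the derivatives of their flows, and passes to the limit in Kunita's formula for their Jacobians.

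The shortest other route I know combines two results. First, $X_t$ and $X_t^{-1}$ belong to $W^{1,r}_{\rm loc}$ for $r>d$. Second, continuous maps in this class send null sets to null sets [MM]. The deduction is quick, but the difficulty lies in the Sobolev estimates. These are proved either by Zvonkin's transformation [FF3, Z], or by bounding iterated integrals of heat kernel derivatives (see [MNP] for bounded $b$, and [R] under (1)). Earlier quasi-invariance results, such as [FLT], make assumptions on the divergence of the drift.

### What is new

The contribution of this note is a proof of Theorem 1 that needs none of these estimates. About $X$ it uses only (2) and the fact that each $X_t$ is $\mathcal B(\mathbb R^d)\otimes\mathcal F_t$-measurable. Both are part of the definition of the flow. It does not use the homeomorphism property, pathwise uniqueness, or stability under approximation.

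The idea is that a path determines its starting point, its endpoint, and the noise that drives it. Start Brownian motion from Lebesgue measure. By Girsanov's theorem, a positive weight on paths gives the pair (starting point, noise) the law Lebesgue $\otimes$ Wiener. By time reversal, another positive weight does the same for the pair (endpoint, noise). Conditioning on the noise gives both halves of the equivalence at once.

Section 2 proves the standard facts about Girsanov's formula that we need, and Section 3 proves Theorem 1. Section 4 is a complement. It shows that one null set serves for all $t$, and gives a Liouville formula directly in terms of $b$.

The ingredients are classical. Section 2 consists of Khasminskii's argument [Kh] and the usual proofs of weak existence and uniqueness (see [KS, §5.3] and [KR]). The time-reversed equation is the standard description of an inverse flow [Ku, FLT]. The use of Girsanov's theorem in both directions of time appears in Föllmer's work [F]; see also [VPBN] for ratios of forward and backward densities. The step I have not seen elsewhere is to carry the noise through this reversal, which turns a comparison of path laws into an almost sure change of variables for $x\mapsto X_t(x)$.

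## 2. Girsanov's formula with Lebesgue initial measure

Beyond basic properties of Brownian motion and the Itô integral, we use one textbook result [KS, §3.5].

**Girsanov–Novikov theorem.** *Let $B$ be a Brownian motion on $[0,t]$ for a filtration $(\mathcal G_s)$ and a probability measure $P$. Let $\beta$ be progressively measurable with $E\exp(\frac12\int_0^t|\beta|^2ds)<\infty$, and put $D=\exp(\int_0^t\beta\cdot dB-\frac12\int_0^t|\beta|^2ds)$. Then $DP$ is a probability measure that agrees with $P$ on $\mathcal G_0$, and under it $B-\int_0^\cdot\beta\,ds$ is a $(\mathcal G_s)$-Brownian motion.*

Theorem 1 is trivial for $t=0$. Fix $t\in(0,T]$ and restrict all paths to $[0,t]$. On $\mathcal C=C([0,t];\mathbb R^d)$, with generic element $\gamma$, define a measure $m$ by

$$
\int G\,dm=\mathbb E\int_{\mathbb R^d}G(x+W)\,dx .
$$

Let $g$ be the standard Gaussian density on $\mathbb R^d$. Then $\mu=g(\gamma_0)\,m$ is a probability measure equivalent to $m$, under which $\gamma$ is a Brownian motion with initial density $g$. Itô integrals on $\mathcal C$ are taken under $\mu$. Put

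$$
A_s(\gamma)=\int_0^s|b(r,\gamma_r)|^2dr,\qquad
Z_b(\gamma)=\exp\Big(\int_0^tb(s,\gamma_s)\cdot d\gamma_s-\tfrac12A_t(\gamma)\Big).
$$

Define the *noise* $N_b\gamma\in\mathcal C$ of a path by

$$
(N_b\gamma)_s=\gamma_s-\gamma_0-\int_0^sb(r,\gamma_r)\,dr,
$$

with $N_b\gamma=0$ if $r\mapsto b(r,\gamma_r)$ is not integrable on $[0,t]$. By (2), $N_bX(x)=W$ almost surely.

**Lemma 2.** *Assume (1). Then $A_t<\infty$ $m$-a.e., so $Z_b$ has a Borel version with values in $(0,\infty)$. For all Borel $F\ge0$ on $\mathbb R^d\times\mathcal C$ and $G\ge0$ on $\mathcal C$,*

$$
\int F(\gamma_0,N_b\gamma)\,Z_b(\gamma)\,m(d\gamma)=\mathbb E\int F(x,W)\,dx, \tag{3}
$$

$$
\mathbb E\int G(X(x))\,dx=\int G\,Z_b\,dm. \tag{4}
$$

*Proof.* We first check Novikov's condition. The density of $W_h$ is at most $h^{-d/2}$ and $p\ge2$, so Jensen's inequality gives

$$
\mathbb E|b(s,x+W_h)|^2\le h^{-d/p}\|b(s,\cdot)\|_{L^p}^2 .
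$$

Let $a=q/(q-2)$. By Hölder's inequality, for $\alpha>0$,

$$
\kappa_\alpha:=\sup_{r\le t,\;x}\int_r^te^{-\alpha(s-r)}\,\mathbb E|b(s,x+W_{s-r})|^2\,ds
\le\|b\|^2\Big(\int_0^te^{-a\alpha h}h^{-ad/p}\,dh\Big)^{1/a}.
$$

Condition (1) gives $ad/p<1$, so $\kappa_\alpha\to0$ as $\alpha\to\infty$. Given $k>0$, choose $\alpha$ with $k\kappa_\alpha\le\frac12$. Then for every $x$,

$$
\mathbb E\,e^{kA_t(x+W)}
=\sum_{n\ge0}k^n\!\!\int\limits_{0<s_1<\dots<s_n<t}\!\!\mathbb E\prod_{i=1}^n|b(s_i,x+W_{s_i})|^2\,ds
\le e^{\alpha t}\sum_{n\ge0}(k\kappa_\alpha)^n\le2e^{\alpha t}. \tag{5}
$$

For the first inequality, insert the factor $e^{\alpha t}\prod_ie^{-\alpha(s_i-s_{i-1})}\ge1$, where $s_0=0$, and integrate out $s_n,\dots,s_1$ in turn using the Markov property. In particular, $A_t<\infty$ $m$-a.e.

*Proof of (3).* By (5) and the Girsanov–Novikov theorem, $Z_b\mu$ is a probability measure. Under it, $\gamma_0$ has density $g$ and $N_b\gamma$ is a Brownian motion independent of $\gamma_0$. Integrating $F(\gamma_0,N_b\gamma)/g(\gamma_0)$ against $Z_b\mu$ gives (3).

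*Proof of (4).* Regard $Y=X(x)$ as a process on $\mathbb R^d\times\Omega$ under the probability measure $Q=(g\mathcal L)\otimes\mathbb P$. For $n\ge1$ put

$$
\beta_s=b(s,Y_s)1_{\{A_s(Y)\le n\}},\qquad Y^n_s=x+W_s+\int_0^s\beta_r\,dr,
$$

$$
D_n=\exp\Big(-\int_0^t\beta\cdot dW-\tfrac12\int_0^t|\beta|^2ds\Big)
=\exp\Big(-\int_0^t\beta\cdot dY^n+\tfrac12\int_0^t|\beta|^2ds\Big).
$$

Since $\int_0^t|\beta|^2ds\le n$, the process $Y^n$ has law $\mu$ under $D_nQ$. On the event $\{A_t(Y)\le n\}$ we have $Y^n=Y$ and $\beta_s=b(s,Y^n_s)$ for all $s$. By locality of the Itô integral, $D_nZ_b(Y^n)=1$ almost surely on this event. Hence

$$
E_Q\big[G(Y)1_{\{A_t(Y)\le n\}}\big]\le E_Q\big[D_n\,G(Y^n)Z_b(Y^n)\big]=\int GZ_b\,d\mu .
$$

By (2), $A_t(Y)<\infty$ almost surely. Letting $n\to\infty$ shows that the law of $Y$ is at most $Z_b\mu$. Both are probability measures, so they are equal. Integrating $G(\gamma)/g(\gamma_0)$ gives (4). ∎

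## 3. Proof of Theorem 1

**Step 1: reverse time.** Put

$$
(R\gamma)_s=\gamma_{t-s},\qquad(\rho w)_s=w_{t-s}-w_t,\qquad\hat b(s,x)=-b(t-s,x).
$$

The drift $\hat b$ satisfies (1) on $[0,t]$, and $\rho W$ is a standard Brownian motion. Moreover,

$$
R_\#m=m,\qquad N_b(R\gamma)=\rho(N_{\hat b}\gamma). \tag{6}
$$

The first identity follows from $R(x+W)=(x+W_t)+\rho W$ and the translation invariance of $dx$. In the second, both sides at time $s$ equal

$$
\gamma_{t-s}-\gamma_t+\int_{t-s}^t\hat b(r,\gamma_r)\,dr,
$$

unless the integrand fails to be integrable on $[0,t]$, in which case both sides are $0$.

**Step 2: compare the two Girsanov densities.** Define

$$
J_t(x)=\frac{Z_{\hat b}(RX(x))}{Z_b(X(x))}\in(0,\infty). \tag{7}
$$

Recall that $W=N_bX(x)$. For every Borel $F\ge0$,

$$
\begin{aligned}
\mathbb E\int F(X_t(x),W)\,J_t(x)\,dx
&=\int F(\gamma_t,N_b\gamma)\,Z_{\hat b}(R\gamma)\,m(d\gamma)&&\text{by (4)}\\
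&=\int F(\gamma_0,\rho N_{\hat b}\gamma)\,Z_{\hat b}(\gamma)\,m(d\gamma)&&\text{by (6)}\\
&=\mathbb E\int F(y,\rho W)\,dy&&\text{by (3) for }\hat b\\
&=\mathbb E\int F(y,W)\,dy .
\end{aligned}
$$

**Step 3: condition on the noise.** For a bounded Borel set $U\subset\mathbb R^d$, let

$$
\xi_U=\int1_U(X_t(x))\,J_t(x)\,dx.
$$

Taking $F(y,w)=1_U(y)1_\Gamma(w)$ in Step 2, with $\Gamma\subset\mathcal C$ an arbitrary Borel set, gives $\mathbb E[\xi_U\mid\mathcal F_t]=\mathcal L(U)$. But $\xi_U$ is $\mathcal F_t$-measurable, because $X$ is a strong solution. So $\xi_U=\mathcal L(U)$ almost surely.

Outside one null set, this holds for all half-open boxes $U$ with rational corners. These boxes determine a measure, so almost surely

$$
\int_{X_t^{-1}(U)}J_t(x)\,dx=\mathcal L(U)\qquad\text{for every Borel set }U\subset\mathbb R^d. \tag{8}
$$

Since $J_t>0$, it follows that $\mathcal L(X_t^{-1}(U))=0$ if and only if $\mathcal L(U)=0$. This proves Theorem 1. ∎

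## 4. Complements

### All times at once

In this subsection $\mathcal C$, $m$, $\mu$, $R$, $\hat b$ and $Z_b$ refer to the whole interval $[0,T]$. Choose Borel versions, continuous in $t$, of

$$
I_t=\int_0^tb(s,\gamma_s)\cdot d\gamma_s,\qquad\hat I_t=\int_0^t\hat b(s,\gamma_s)\cdot d\gamma_s .
$$

Then $I_t^*:=(\hat I_T-\hat I_{T-t})\circ R$ is the backward Itô integral of $b(s,\gamma_s)$ over $[0,t]$.

**Theorem 3.** *Assume (1), and put*

$$
J_t(x)=\exp\big((I_t^*-I_t)(X(x))\big). \tag{9}
$$

*Almost surely, (8) holds for all $t\in[0,T]$ simultaneously. Consequently, almost surely, every $(X_t)_\#\mathcal L$ is equivalent to $\mathcal L$, with density $1/(J_t\circ X_t^{-1})$.*

*Proof.* Fix $t>0$. The reversal of $\gamma|_{[0,t]}$ is $s\mapsto(R\gamma)_{T-t+s}$, and the reversed drift for the interval $[0,t]$ is $\hat b(T-t+s,\cdot)$. Itô integrals are unchanged by an equivalent change of measure. So the numerator and denominator of (7), as functions of the path, are $m$-a.e. equal to $e^{I_t^*-A_t/2}$ and $e^{I_t-A_t/2}$. By (4), definitions (7) and (9) agree $\mathcal L\otimes\mathbb P$-a.e. Thus, almost surely, (8) holds for all rational $t$.

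We pass to all $t$ by dominated convergence. Write $E_x$ for expectation under $\mu$ given $\gamma_0=x$, and let $k\in\mathbb R$. Doob's inequality for the submartingale $e^{kI_t}$, the Cauchy–Schwarz inequality and (5) give, for a.e. $x$,

$$
E_x\sup_te^{2kI_t}\le4E_xe^{2kI_T}\le4\big(E_xe^{4kI_T-8k^2A_T}\big)^{1/2}\big(E_xe^{8k^2A_T}\big)^{1/2}\le c_k,
$$

with $c_k$ independent of $x$. Let $H_n$ be the set of paths that meet the ball $\{|y|\le n\}$. Since $\sup_t|W_t|$ has Gaussian tails,

$$
\int_{H_n}\sup_te^{kI_t}\,dm\le c_k^{1/2}\int\mathbb P\Big(\sup_t|W_t|\ge|x|-n\Big)^{1/2}dx<\infty .
$$

The same holds for $\hat I$. It then holds for $\hat I\circ R$, because $R$ preserves both $m$ and $H_n$. Now

$$
Z_b\sup_te^{I_t^*-I_t}\le e^{I_T}\cdot\sup_te^{-I_t}\cdot e^{\hat I_T\circ R}\cdot\sup_te^{-\hat I_t\circ R},
$$

and each of the four factors on the right lies in $L^4(H_n,m)$. By Hölder's inequality and (4), almost surely

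$$
\int1_{H_n}(X(x))\sup_tJ_t(x)\,dx<\infty\qquad\text{for all }n.
$$

On this event, $t\mapsto\int\varphi(X_t(x))J_t(x)\,dx$ is continuous for every $\varphi\in C_c(\mathbb R^d)$. It equals $\int\varphi\,dx$ at rational $t$, hence at all $t$. This proves (8) for all $t$. The formula for the density follows because $X_t$ is a homeomorphism. ∎

For smooth compactly supported $b$, the difference $I_t^*-I_t$ is the quadratic covariation of $b(\cdot,\gamma)$ and $\gamma$, which equals $\int_0^t\operatorname{div}b(s,\gamma_s)\,ds$. So (9) extends Liouville's formula. Replacing a derivative by such a covariation is an idea from [FPS]. In dimension one, related formulas for the derivative of the flow are known; see [FR].

### Where condition (1) is used

Sections 2 and 3 use (1) only to show that $A_t<\infty$ $m$-a.e. and that

$$
\int Z_b\,d\mu=\int Z_{\hat b}\,d\mu=1.
$$

Girsanov's theorem needs no more than this. The conclusion of Theorem 1 at time $t$ therefore holds for any drift with these properties, and any jointly measurable family of strong solutions of (2).

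Some condition on the reversed drift is necessary. Take $d=1$ and $b(x)=-x^3$, for which global strong solutions exist. The distance $\delta$ between two solutions satisfies $\delta'\le-\delta^3/4$. So $X_t(\mathbb R)$ has diameter at most $\sqrt{2/t}$, and $(X_t)_\#\mathcal L$ is not equivalent to $\mathcal L$.
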